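\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\h}{\mathfrak h}

\begin{document}

\title[Master functions with few critical points]
{Master functions with few critical points and minimal kinematics
of the scattering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the master functions $\sum_{j=1}^N a_j\log f_j$ on a
$k$-dimensional variety, where the forms $df_j/f_j$ are linearly independent.
We prove that the maximum likelihood degree of such a family is either zero or
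at least $N-2k+1$. The bound is sharp. If the degree is one and $N=2k$, then the
family is birationally a product of $k$ families on curves.

We apply these results to the scattering equations supported on a graph with
$n$ vertices. Betti, Borovik, Finkel, Sturmfels and Zacovic conjectured that
every inclusion-maximal graph of maximum likelihood degree one has $3n-6$ edges.
We show that $3n-6$ is an upper bound, attained exactly by the $3$-trees, and
that the conjecture is false for every $n\geq 8$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Critical points of a function $\Phi_a=\sum_j a_j\log f_j$ are counted in several
subjects:

\noindent
$\bullet$\ Arrangements of hyperplanes. The $f_j$ are affine functions and
$\Phi_a$ is called the master function. For an essential arrangement and generic
weights $a_j$, the number of critical points is the absolute value of the Euler
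characteristic of the complement, see \cite{V,OT}.

\noindent
$\bullet$\ Algebraic statistics. The $f_j$ are the coordinates on a subvariety of
a torus and $\Phi_a$ is the log-likelihood function. The number of critical
points is called the maximum likelihood degree. For a smooth subvariety it is
again the Euler characteristic up to sign, see \cite{FK,H1}.

\noindent
$\bullet$\ Scattering equations, $\sum_{j\ne i}s_{ij}/(x_i-x_j)=0$,
$i=1,\dots,n$. Here $s_{ij}=s_{ji}$, $\sum_{j\neq i}s_{ij}=0$, and $x$ is a point
of the moduli space $\M_{0,n}$. Scattering amplitudes are written as sums over
the $(n-3)!$ solutions, see \cite{CHY}.

\smallskip
The case of a single critical point is of special interest in each subject, since
that point is a rational function of the weights. For arrangements this case
corresponds to series-parallel networks, see \cite{Br}. For subvarieties of a
torus it corresponds to the Horn uniformization, see \cite{K,H2}. A linear space
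of parameters $s_{ij}$, on which the scattering equations have a single solution,
was introduced in \cite{CE} under the name of minimal kinematics.

Such spaces can be obtained by putting $s_{ij}=0$ for all non-edges of a graph
$G$. A graph of maximum likelihood degree one, whose set of edges is maximal with
respect to inclusion, is called a {\it minimal kinematics graph}. Those with a
vertex adjacent to all other vertices were described in \cite{EPS}: they are the
cones over $2$-trees. General graphs were studied in \cite{BBFSZ}, where further
examples were found by computer and the following conjecture was made.

\smallskip
\noindent
{\bf Conjecture} (\cite[Conjecture 8.3]{BBFSZ}).
{\it A minimal kinematics graph with $n$ vertices has $3n-6$ edges.}
\smallskip

In this paper we settle the conjecture. One half of it is true: the number of
edges is at most $3n-6$, and the graphs attaining this number are exactly the
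$3$-trees. The other half is false: for every $r$ with $1\leq r\leq (n-3)/5$
there is a minimal kinematics graph with $3n-6-3r$ edges. Both statements are
deduced from two theorems on master functions on an {\it arbitrary} variety.

In Section \ref{sec crit}, we consider the set of pairs formed by a weight and a
critical point. This set is immersed as a Lagrangian variety in the cotangent
bundle of a torus. The maximum likelihood degree $\mu$ is the degree of its
projection to the space of weights. We discuss the vanishing of $\mu$ and its
behavior in fibrations.

In Section \ref{sec bound}, we obtain our first main result, Theorem
\ref{thm bound}: if an $N$-dimensional space of weights on a $k$-dimensional
variety has $\mu>0$, then $\mu\geq N-2k+1$. The induction in the proof is modeled
on deletion and restriction for arrangements. The theorem gives a bound for the
Euler characteristic of a smooth subvariety of a torus. It is of the same kind as
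the Castelnuovo--de Franchis inequality for the holomorphic Euler characteristic
of a compact K\"ahler manifold, see \cite{PP}.

In Section \ref{sec one}, we assume that $\mu=1$ and compare the inverse of the
Hessian with the Horn uniformization. Our second main result, Theorem
\ref{thm split}, says that for $N=2k$ the variables separate.

In Section \ref{sec scat}, we apply the two theorems to $\M_{0,n}$. We show that
the spaces of weights with $\mu=1$ of the largest dimension correspond to the
birational coordinate systems formed by cross-ratios. In Theorem \ref{thm trees}
we determine which of these spaces come from graphs.

In Section \ref{sec min}, we construct the counterexamples, see Theorem
\ref{thm counter}. We do not classify all minimal kinematics graphs with fewer
than $3n-6$ edges.

\section{Master function and critical set}
\label{sec crit}

\subsection{Weights}

Let $U$ be a smooth irreducible complex algebraic variety of dimension $k$. Let
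\[
f=(f_1,\dots,f_N):U\to T=(\C^\times)^N
\]
be a morphism and $X\subset T$ the closure of its image. For $a\in\C^N$, we set
\[
\Phi_a=\sum_{j=1}^N a_j\log f_j,\qquad \om_a=d\Phi_a .
\]
The multivalued function $\Phi_a$ is the {\it master function}. The space $\La$
of all forms $\om_a$ will be called a {\it space of weights} on $U$. Omitting
some of the $f_j$ we can make the forms $d\log f_j$ linearly independent without
changing $\La$. In that case we identify $\La$ with $\C^N$. The independence is
not assumed in this section.

A subspace of $\La$ is {\it rational} if it is spanned by forms $\om_a$ with
$a\in\mathbb Z^N$. A rational subspace is itself a space of weights, defined by
monomials in $f_1,\dots,f_N$.

\subsection{Regular critical points}

Denote by $U^\circ$ the open set of all $u\in U$ such that the evaluation map
$\La\to T_u^*U$ is surjective, that is, such that $f$ is an immersion at $u$.
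This set is nonempty if and only if $\dim X=k$.

If $\om_a(u)=0$, then the {\it Hessian} $H_{u,a}$ of $\Phi_a$ is a symmetric form
on $T_uU$. The critical point $u$ is called {\it regular} if $u\in U^\circ$ and
$H_{u,a}$ is nondegenerate. Define the {\it maximum likelihood degree}
\[
\mu(U,\La)=\max_{a\in\C^N}\ \#\{\text{regular critical points of }\Phi_a\}.
\]
If $U$ is a point, then $\mu=1$. It is clear that
\begin{equation}
\label{monot}
\mu(U,\La_0)\leq\mu(U,\La)\qquad\text{if}\quad \La_0\subset\La .
\end{equation}
It is also clear that
$\mu(U_1\times U_2,\La_1\oplus\La_2)=\mu(U_1,\La_1)\,\mu(U_2,\La_2)$.

\subsection{Critical set}

Assume that $U^\circ$ is nonempty. The {\it critical set}
\[
C=\{(u,a)\in U^\circ\times\C^N\ |\ \om_a(u)=0\}
\]
is a vector bundle of rank $N-k$ over $U^\circ$. Hence it is smooth and
irreducible of dimension $N$. Let $\pi:C\to\C^N$ be the projection. The kernel of
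$d\pi$ at $(u,a)$ is the kernel of $H_{u,a}$. Thus the regular critical points
are the points at which $\pi$ is \'etale.

\begin{lem}
\label{lem degree}
\leavevmode
\begin{enumerate}
\item[(i)] The number $\mu(U,\La)$ equals the degree of $\pi$ if $\pi$ is
dominant and equals zero otherwise.
\item[(ii)] Given a dense Zariski open subset of $U$, for generic $a$ the function
$\Phi_a$ has $\mu(U,\La)$ regular critical points and all of them lie in that
subset.
\item[(iii)] If $\rho:\tilde U\to U$ is a dominant generically finite morphism of
smooth irreducible varieties, then
$\mu(\tilde U,\rho^*\La)=\deg\rho\cdot\mu(U,\La)$.
\end{enumerate}
\end{lem}

\begin{proof}
Regular critical points survive a small change of $a$, so the maximum is attained
at generic $a$. A generic fiber of $\pi$ consists of \'etale points and avoids
any given proper closed subset of $C$. This gives (i) and (ii). By (ii), in (iii)
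we may shrink both varieties and assume that $\rho$ is a finite \'etale covering.
Then the statement is clear.
\end{proof}

\subsection{Lagrangian property}

By the definition of $C$, we have the identity
\begin{equation}
\label{contact}
\sum_{j=1}^N a_j\,d\log f_j=0
\end{equation}
of differential forms on $C$. Its differential is
\begin{equation}
\label{lagr}
\sum_{j=1}^N da_j\wedge d\log f_j=0 .
\end{equation}
In other words, the map $(u,a)\mapsto(f(u),a)$ is a Lagrangian immersion of $C$
into the cotangent bundle $T\times\C^N$ of the torus.

\subsection{Subtori}

The next criterion is a standard property of the Gauss map, cf.\ \cite{FK} and,
for abelian varieties, \cite{W}. We include a proof. All tangent spaces of $T$
are identified by translations with the Lie algebra of $T$, and $\C^N$ is
identified with the dual space.

\begin{lem}
\label{lem zero}
Let $\dim X=k$. Then $\mu(U,\La)=0$ if and only if $X$ is invariant under a
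subtorus of $T$ of positive dimension.
\end{lem}

\begin{proof}
Let $X$ be invariant under a subtorus with Lie algebra $\h\ne0$. Then
$df(T_uU)\supset\h$ for generic $u$. Hence $\pi(C)$ lies in the annihilator of
$\h$ and $\pi$ is not dominant.

Conversely, let the closure $B$ of $\pi(C)$ have codimension $e>0$. Choose a dense
open subset $C'\subset C$ on which $\pi$ is a submersion to the smooth part of
$B$. Let $(u,a)\in C'$ and let $Z$ be the connected component through $(u,a)$ of
the fiber of $\pi|_{C'}$. Then $\dim Z=e$ and $f$ is an immersion on $Z$. By
\eqref{lagr}, the differential of $f$ maps every tangent space of $Z$ into the
annihilator $\h_a$ of $T_aB$, and hence onto it.

It follows that the $e$-dimensional variety $\overline{f(Z)}$ is invariant under
$\exp\h_a$. Its stabilizer in $T$ is an algebraic subgroup of dimension at most
$e$. Therefore $\h_a$ is the Lie algebra of a subtorus. There are countably many
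subtori, while $\h_a$ depends continuously on the point of the connected set
$C'$. So $\h_a=\h$ is constant. We get $f(u)\exp\h\subset X$ for a dense set of
points $u$, and $X$ is invariant under the subtorus $\exp\h$.
\end{proof}

\subsection{Fibrations}

Let $\rho:U\to U'$ be a dominant morphism of smooth irreducible varieties. Let
$\La'$ be a space of weights on $U'$ with $\rho^*\La'\subset\La$. Shrinking $U$,
we assume that $\rho$ is a submersion. Then $\La$ restricts to a space of weights
on every component of every fiber.

\begin{lem}
\label{lem fibr}
Assume that the restriction of some $\Phi_a$ to some fiber of $\rho$ has at least
$r\geq1$ regular critical points. Then $\mu(U,\La)\geq r\,\mu(U',\La')$.
\end{lem}

\begin{proof}
We may assume that $\mu(U',\La')>0$. Consider the pairs
$(u',a)\in U'\times\C^N$ such that $\Phi_a$ has at least $r$ regular critical
points on $\rho^{-1}(u')$. They form a nonempty constructible set, which is open
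in the classical topology. Hence this set contains a dense Zariski open subset.
By Lemma \ref{lem degree}, there exist $a$ and a master function $\Phi'$ on $U'$
with $\mu(U',\La')$ regular critical points, such that $\Phi_a$ has at least $r$
regular critical points on the fiber over each of them.

Near any of these points of $U$, choose local coordinates $(y,z)$ with
$\rho(y,z)=y$. For $\epsilon\neq0$, the critical point equations of the master
function $\rho^*\Phi'+\epsilon\Phi_a$ are
\[
\partial_y\Phi'+\epsilon\,\partial_y\Phi_a=0,\qquad \partial_z\Phi_a=0 .
\]
For $\epsilon=0$, our point solves this system, and the Jacobi matrix is block
triangular with invertible diagonal blocks. The point lies in $U^\circ$, since
$\La'$ spans the cotangent space of the base and $\La$ spans that of the fiber.
So for small $\epsilon\ne0$ it deforms to a regular critical point.
\end{proof}

\begin{cor}
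\label{cor quot}
If $\mu(U,\La)>0$, then $\mu(U,\La)\geq\mu(U',\La')$.
\end{cor}

\begin{proof}
We may assume that $U=U^\circ$. Suppose that the assumption of Lemma
\ref{lem fibr} fails for $r=1$. Apply Lemma \ref{lem zero} to the components of
the fibers. We see that every point of $f(U)$ belongs to the closed set
$X_S=\{x\in X\ |\ xS\subset X\}$ for some one-dimensional subtorus $S$. An
irreducible complex variety is not a countable union of proper closed subsets.
Hence $X_S=X$ for some $S$, and $\mu(U,\La)=0$ by Lemma \ref{lem zero}. This is a
contradiction.
\end{proof}

\section{Lower bound for the number of critical points}
\label{sec bound}

In Sections \ref{sec bound} and \ref{sec one} the forms $d\log f_j$ are linearly
independent, so that $\La=\C^N$. We write $\mu=\mu(U,\La)$ and assume that
$\mu>0$.

\subsection{Boundary divisors}
\label{sec boundary}

Let $\bar\pi:\bar C\to\La$ be the normalization of $\La$ in the field of rational
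functions on $C$. It is a finite morphism of degree $\mu$. Since $\La$ is normal,
every fiber has at most $\mu$ points. By Zariski's main theorem, the \'etale
locus of $\pi$ is an open subset of $\bar C$.

The $f_j$ are rational functions on $\bar C$. For a prime divisor
$D\subset\bar C$, we introduce the linear function
\[
\ell_D(a)=\sum_{j=1}^N a_j\operatorname{ord}_D f_j
\]
on $\La$. Its coefficients are integers. We say that $D$ is a {\it boundary
divisor} if $\ell_D\ne0$. There are finitely many boundary divisors. None of them
meets the \'etale locus of $\pi$, where all $f_j$ are invertible.

\begin{lem}
\label{lem boundary}
The image of a boundary divisor $D$ in $\La$ is the hyperplane $\ell_D=0$. If
$k\geq1$, then a boundary divisor exists.
\end{lem}

\begin{proof}
The variety $\bar C$ is smooth at a generic point of $D$. The residue of
\eqref{contact} along $D$ shows that $\ell_D$ vanishes on $\bar\pi(D)$. The set
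$\bar\pi(D)$ is closed of dimension $N-1$, so it is the whole hyperplane.

Suppose that there is no boundary divisor. Then every $f_j$ is regular on
$\bar C$, and the coefficients of its characteristic polynomial over $\C(\La)$
are polynomials in $a$. They are homogeneous of degree zero, since proportional
weights have the same critical points. Hence they are constants. So every $f_j$
is constant and $k=0$.
\end{proof}

\begin{cor}
\label{cor drop}
If $k\geq1$, then there is a rational hyperplane $\La_0\subset\La$ such that
$\mu(U,\La_0)\leq\mu-1$.
\end{cor}

\begin{proof}
Take $\La_0=\bar\pi(D)$ for a boundary divisor $D$. For every $a\in\La_0$, the
fiber $\bar\pi^{-1}(a)$ has at most $\mu$ points. At least one of them lies on
$D$ and does not correspond to a regular critical point.
\end{proof}

\subsection{Lower bound}

\begin{thm}
\label{thm bound}
Let $\La$ be an $N$-dimensional space of weights on a $k$-dimensional variety
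$U$. If $\mu(U,\La)>0$, then
\begin{equation}
\label{bound}
\mu(U,\La)\ \geq\ N-2k+1 .
\end{equation}
\end{thm}

\begin{proof}
We use induction on $N$. If $k=0$, then $N=0$ and $\mu=1$. Let $k\geq1$ and let
$\La_0$ be the hyperplane of Corollary \ref{cor drop}. If $\mu(U,\La_0)>0$, then
\[
\mu\geq\mu(U,\La_0)+1\geq (N-1)-2k+2,
\]
as required.

Assume that $\mu(U,\La_0)=0$. The integer points of $\La_0$ are the characters of
a torus $T_0=T/S$, where $S$ is a one-dimensional subtorus. Let $X_0$ be the
closure of the image of $X$ in $T_0$. By Lemma \ref{lem zero}, the variety $X$ is
not $S$-invariant. Hence $\dim X_0=k$. By the same lemma applied to $\La_0$, the
identity component $S_0$ of the stabilizer of $X_0$ has dimension $e\geq1$.

Consider the variety $Y=X_0/S_0$ of dimension $k-e$ in the torus $T_0/S_0$ of
dimension $N-1-e$. Let $U'$ be the smooth part of $Y$ and $\La'$ the space of
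weights on $U'$ defined by the coordinates of that torus. The logarithmic
differentials of the coordinates are independent on $U$, hence on $U'$. So
$\dim\La'=N-1-e$. The stabilizer of $Y$ is finite, and $\mu(U',\La')>0$ by Lemma
\ref{lem zero}. A dense open subset of $U$ maps dominantly to $U'$. Corollary
\ref{cor quot} and the induction assumption give
\[
\mu\geq\mu(U',\La')\geq(N-1-e)-2(k-e)+1=N-2k+e .
\qedhere
\]
\end{proof}

\begin{rem}
The bound is attained for all $k\geq1$ and $N\geq2k$. Take the product of $k-1$
copies of $\C-\{0,1\}$ and the complement in $\C$ to $N-2k+2$ points. Let the
$f_j$ be the linear equations of the $N$ removed hyperplanes. Then $\mu=N-2k+1$.
\end{rem}

\subsection{Corollary of Theorem \ref{thm bound}}

\begin{thm}[\cite{FK,H1}]
\label{thm euler}
Let $X\subset(\C^\times)^N$ be a smooth irreducible closed subvariety of dimension
$k$. For generic $a$, the function $\Phi_a$ has exactly $(-1)^k\chi(X)$ critical
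points on $X$, and they are nondegenerate.
\qed
\end{thm}

\begin{cor}
Assume in addition that $X$ does not lie in a coset of a proper subtorus. Then
either $\chi(X)=0$ or $(-1)^k\chi(X)\geq N-2k+1$.
\end{cor}

\begin{proof}
We only need to check that the forms $d\log f_j$ are independent on $X$. Suppose
that $\om_a=0$ for some $a\ne0$. Then the residues of $\om_a$ vanish along all
divisors of a smooth compactification of $X$. These are linear equations on $a$
with integer coefficients, so they have a nonzero integer solution. The
corresponding monomial has no zeros or poles on the compactification and is
constant on $X$. This contradicts the assumption.
\end{proof}

\section{Master functions with one critical point}
\label{sec one}

In this section $\mu=1$ and $k\geq1$. By Theorem \ref{thm bound}, we have
$N\leq2k$.

\subsection{Horn uniformization}

Now $\bar C=\La$. By Lemma \ref{lem boundary}, the boundary divisors are
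hyperplanes. Denote by $\ell_\nu$, $\nu\in J$, their linear functions $\ell_D$.
These functions are pairwise nonproportional. A rational function on $\La$ is
determined by its divisor up to a constant factor. Therefore, for every
$b\in\La$, we have on $C$ the identity
\begin{equation}
\label{horn}
\om_b=\sum_{\nu\in J}\ell_\nu(b)\,d\log\ell_\nu(a).
\end{equation}
This is the Horn uniformization of \cite{K,H2}. Since $\om_b\neq0$ for $b\ne0$,
the functions $\ell_\nu$ span $\La^*$.

\subsection{Inverse of the Hessian}

For $I\subset J$, define a symmetric bilinear form on $\La$, depending rationally
on $a\in\La$, by the formula
\[
S^I_a(b,c)=\sum_{\nu\in I}\frac{\ell_\nu(b)\,\ell_\nu(c)}{\ell_\nu(a)} .
\]

\begin{lem}
\label{lem inverse}
For generic $(u,a)\in C$ and all $b,c\in\La$, we have
\begin{equation}
\label{inverse}
S^J_a(b,c)=-H_{u,a}^{-1}\big(\om_b(u),\om_c(u)\big).
\end{equation}
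\end{lem}

\begin{proof}
Let $\dot u$ be the derivative of the critical point $u=u(a)$ in the direction
$c$. Differentiating the equation $\om_a(u)=0$, we get
$H_{u,a}\dot u+\om_c(u)=0$. By \eqref{horn}, we have $\om_b(\dot u)=S_a^J(b,c)$.
\end{proof}

\begin{lem}
\label{lem rank one}
If the form $S^I_a$ has rank at most one for generic $a$, then the functions
$\ell_\nu$, $\nu\in I$, span a space of dimension at most two.
\end{lem}

\begin{proof}
Suppose that the dimension is at least three. Fix $\nu\in I$ and put
$R_a=S_a^{I-\{\nu\}}$. Let $b,c\in\ker\ell_\nu$ and $\ell_\nu(e)=1$. The condition
on the rank gives
\[
R_a(b,c)\Big(R_a(e,e)+\frac1{\ell_\nu(a)}\Big)=R_a(b,e)\,R_a(e,c).
\]
Hence $R_a(b,c)=0$ for generic $a\in\ker\ell_\nu$.

Call a {\it plane} a subspace $P\subset\La^*$ spanned by two of our functions, and
denote by $\ell_P$ the sum of all $\ell_\kappa\in P$, $\kappa\in I$. Let $P$ be a
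plane containing $\ell_\nu$. On $\ker\ell_\nu$, the other functions in $P$ have
the form $c_\kappa\la_P$, where $\la_P$ is a nonzero linear function and
$c_\kappa\in\C^\times$. Their contribution to $R_a(b,c)$ is
$(\sum c_\kappa)\la_P(b)\la_P(c)/\la_P(a)$. The functions $\la_P$ of different
planes are not proportional, so the functions $1/\la_P$ are linearly independent.
Thus $\sum c_\kappa=0$, that is, $\ell_P$ is a multiple of $\ell_\nu$.

This holds for every $\nu\in I$, and every plane contains two of our functions.
Hence $\ell_P=0$ for all planes. Let $t_\nu\geq2$ be the number of planes
containing $\ell_\nu$. Summing over these planes, we get
\[
\sum_{\kappa\in I}\ell_\kappa=(1-t_\nu)\,\ell_\nu .
\]
The left-hand side does not depend on $\nu$. So all $\ell_\nu$, $\nu\in I$, are
proportional, a contradiction.
\end{proof}

\subsection{Separation of variables}

\begin{thm}
\label{thm split}
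Let $\mu(U,\La)=1$ and $\dim\La=2k$. Then $\La=\La_1\oplus\dots\oplus\La_k$, where
each $\La_i$ is a rational two-dimensional subspace and $\om\wedge\om'=0$ for all
$\om,\om'\in\La_i$.

The subspace $\La_i$ defines a dominant map of $U$ to a curve
$Y_i\subset(\C^\times)^2$. Each $Y_i$ has maximum likelihood degree one, and the
map $U\to Y_1\times\dots\times Y_k$ is birational.
\end{thm}

\begin{proof}
Fix a generic point $u\in U^\circ$. The space $\La_u=\{a\ |\ \om_a(u)=0\}$ has
dimension $k$. The Hessian $H_{u,a}$ depends linearly on $a\in\La_u$. Since $\pi$
is dominant, no $\ell_\nu$ vanishes identically on $\La_u$, and $\det H_{u,a}$ is
a nonzero homogeneous polynomial of degree $k$ on $\La_u$. Formula
\eqref{inverse} holds for generic $a\in\La_u$.

Partition $J$ into classes $J_1,\dots,J_p$, two indices being in one class if the
restrictions of their functions to $\La_u$ are proportional. Proportionality is a
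closed condition on $u$, so the partition is the same for all generic $u$. Let
$\la_i$ be the restriction to $\La_u$ of one of the functions of the class $J_i$.
For $a\in\La_u$, we have
\[
S^{J_i}_a=\frac{B_i}{\la_i(a)},
\]
where $B_i$ is a bilinear form on $\La$ depending only on $u$. The form
$S^{J_i}_a$ is not identically zero as a function of $a\in\La$, since it has
poles. As $\pi$ is dominant and $u$ is generic, we get $B_i\neq0$. Formula
\eqref{inverse} becomes
\begin{equation}
\label{adj}
\sum_{i=1}^p\frac{\det H_{u,a}}{\la_i(a)}\,B_i(b,c)
=-(\operatorname{adj}H_{u,a})\big(\om_b(u),\om_c(u)\big),\qquad a\in\La_u,
\end{equation}
where $\operatorname{adj}$ denotes the adjugate matrix.

The right-hand side of \eqref{adj} is a polynomial in $a$. Hence every $\la_i$
divides $\det H_{u,a}$, and $p\leq k$. On the other hand, the $\la_i$ span
$\La_u^*$, because the $\ell_\nu$ span $\La^*$. Therefore $p=k$, the $\la_i$ form
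a basis of $\La_u^*$, and $\det H_{u,a}$ is a nonzero multiple of
$\la_1(a)\cdots\la_k(a)$.

Evaluate \eqref{adj} at a point at which $\la_i=0$ and all other $\la_j$ are
nonzero. The adjugate of a singular matrix has rank at most one, so $B_i$ has
rank one. Thus $S_a^{J_i}$ has rank one for generic $a\in\La$. By Lemma
\ref{lem rank one}, the span $P_i$ of the functions $\ell_\nu$, $\nu\in J_i$, has
dimension at most two. These $k$ subspaces span the $2k$-dimensional space
$\La^*$. Hence $\La^*=P_1\oplus\dots\oplus P_k$ and $\dim P_i=2$.

Let $\La=\La_1\oplus\dots\oplus\La_k$ be the dual decomposition. It is rational,
since the $\ell_\nu$ have integer coefficients. For $b\in\La_i$, we have
$S^J_a(b,\cdot)=S_a^{J_i}(b,\cdot)$. By \eqref{inverse}, the covectors $\om_b(u)$,
$b\in\La_i$, span a line. This proves the first statement and shows that $Y_i$ is
a curve.

The map $U\to Y_1\times\dots\times Y_k$ is generically finite and dominant, since
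$U^\circ$ is nonempty. By Lemma \ref{lem degree}, the product of its degree and
the maximum likelihood degrees of the curves equals $\mu=1$.
\end{proof}

\begin{rem}
By \cite{H2}, the varieties of maximum likelihood degree one are monomial images
of reduced $A$-discriminantal varieties. The partition of $J$ used above is
closely related to the decompositions of dual defective toric varieties in
\cite{CC,FI}.
\end{rem}

\section{Scattering equations}
\label{sec scat}

\subsection{Kinematic space}

Let $n\geq4$. Denote by $\M_{0,n}$ the space of $n$-tuples $(x_1,\dots,x_n)$ of
distinct points of $\PP^1$ modulo $PGL_2$. Its dimension is $n-3$. The {\it
kinematic space} $\K$ consists of all collections $s=(s_{ij})$, labeled by
unordered pairs of distinct indices, which satisfy the {\it conservation law}
$\sum_{j\neq i}s_{ij}=0$ at every $i$. For $s\in\K$, the form
\[
\om_s=\sum_{i<j}s_{ij}\,d\log(x_i-x_j)
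\]
descends to $\M_{0,n}$. The map $s\mapsto\om_s$ is injective and identifies $\K$
with a space of weights on $\M_{0,n}$. If all $x_i$ are finite, then the critical
point equations are
\begin{equation}
\label{scat}
\sum_{j\ne i}\frac{s_{ij}}{x_i-x_j}=0,\qquad i=1,\dots,n .
\end{equation}
For a rational subspace $\La\subset\K$, we write $\mu(\La)=\mu(\M_{0,n},\La)$.

For a set $W$ of indices, let $\K_W\subset\K$ be the subspace of all $s$ supported
on pairs in $W$. A four-element set $Q$ will be called a {\it quadruple}. The
space $\K_Q$ is spanned by $d\log t_Q$ and $d\log(1-t_Q)$, where $t_Q$ is a
cross-ratio of the four points. For $s\in\K_Q$, the sum of the weights over the
sides of any triangle in $Q$ is zero. A nonzero form in $\K_Q$ has at most one
zero on the line $\C-\{0,1\}$ with coordinate $t_Q$, and this zero is simple. The
zero exists if and only if all six weights are nonzero.

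\subsection{Cross-ratios}

The next lemma describes the first resonance variety of the braid arrangement,
see \cite{CS}. We give a short proof.

\begin{lem}
\label{lem reson}
Let $s,s'\in\K$ be linearly independent and $\om_s\wedge\om_{s'}=0$. Then $s,s'$
span $\K_Q$ for some quadruple $Q$.
\end{lem}

\begin{proof}
Put $v_{ij}=(s_{ij},s'_{ij})\in\C^2$. Consider $\om_s\wedge\om_{s'}$ as a form on
$\C^n$. Take its residue along $x_i=x_j$, and then along $x_l=x_m$ or $x_i=x_l$.
For distinct indices we get
\[
v_{ij}\wedge v_{lm}=0,\qquad v_{ij}\wedge(v_{il}+v_{jl})=0 .
\]
Two of the vectors are independent, and their pairs have a common index. We may
assume that they are $v_{12},v_{13}$. The vector $v_{12}+v_{13}+v_{23}$ is a
multiple of each of them, so it is zero. In particular, $v_{12},v_{13},v_{23}$
are pairwise independent.

For $l,m>3$, the vector $v_{lm}$ is a multiple of both $v_{12}$ and $v_{13}$, so
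it is zero. For $l>3$, the vectors $v_{1l},v_{2l},v_{3l}$ are multiples of
$v_{23},v_{13},v_{12}$, respectively. By the conservation law at $l$, the three
factors are equal to one number $c_l$. The relation $v_{1l}\wedge v_{2m}=0$ gives
$c_lc_m=0$ for $l\neq m$. Hence $s,s'$ are supported on a quadruple.
\end{proof}

\begin{thm}
\label{thm cross}
Let $\La\subset\K$ be a rational subspace with $\mu(\La)=1$. Then
$\dim\La\leq2n-6$. The subspaces of dimension $2n-6$ with $\mu=1$ are exactly the
sums
\[
\K_{Q_1}\oplus\dots\oplus\K_{Q_{n-3}}
\]
such that the map $(t_{Q_1},\dots,t_{Q_{n-3}}):\M_{0,n}\to(\C-\{0,1\})^{n-3}$ is
birational.
\end{thm}

\begin{proof}
The inequality follows from Theorem \ref{thm bound}. In the case of equality,
$\La$ is a direct sum of $n-3$ spaces $\K_Q$ by Theorem \ref{thm split} and Lemma
\ref{lem reson}. For any $n-3$ quadruples, the maximum likelihood degree of the
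sum of their spaces is zero if the cross-ratio map is not dominant. Otherwise the
sum is direct, and its maximum likelihood degree is the degree of that map by
Lemma \ref{lem degree}.
\end{proof}

On the degrees of cross-ratio maps see \cite{Si}.

\subsection{Graphs}

Let $G$ be a simple graph with vertices $1,\dots,n$ and $|G|$ edges. Denote by
$\K_G\subset\K$ the subspace of all $s$ supported on the edges of $G$, and put
$\mu(G)=\mu(\K_G)$. We have $\dim\K_G\geq|G|-n$. If $G$ is connected and contains
a triangle, then weights on its edges can be chosen with arbitrary sums at the
vertices. In that case $\dim\K_G=|G|-n$.

We use the terminology of \cite{BBFSZ}. We call $G$ {\it copious} if $\mu(G)>0$.
This means that the critical set $C$ dominates both $\M_{0,n}$ and $\K_G$. We call
$G$ a {\it minimal kinematics graph} if $\mu(G)=1$ and $\mu(G+e)\geq2$ for every
non-edge $e$. By \eqref{monot}, these are the inclusion-maximal graphs with
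$\mu=1$.

\begin{rem}
For a copious graph one may also count all solutions of \eqref{scat} on
$\M_{0,n}$ for generic $s\in\K_G$, regular or not. Theorems \ref{thm trees} and
\ref{thm counter} remain true for that count. Indeed, it is at least $\mu(G)$, and
we show below that it equals one for $3$-trees and for our examples.
\end{rem}

A {\it $d$-tree} is a graph obtained from the complete graph on $d+1$ vertices by
repeatedly adding a new vertex joined to $d$ pairwise adjacent old vertices. A
$3$-tree with $n$ vertices has $3n-6$ edges and exactly $n-3$ four-element
cliques. Any two of these cliques are connected by a chain of such cliques, in
which consecutive ones share a triangle.

\begin{thm}
\label{thm trees}
Every copious graph $G$ with $n$ vertices satisfies
\[
\mu(G)\ \geq\ |G|-3n+7 .
\]
In particular, a graph with $\mu(G)=1$ has at most $3n-6$ edges. The graphs with
$\mu(G)=1$ and $3n-6$ edges are exactly the $3$-trees.
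\end{thm}

The theorem is proved in Section \ref{sec proof trees}.

\subsection{Families of quadruples}

A family $\QQ$ of $n-3$ quadruples in an $n$-element set is called {\it
independent} if any $j\geq1$ of its members cover at least $j+3$ points. Denote by
$G(\QQ)$ the union of the complete graphs on the members of $\QQ$.

\begin{lem}
\label{lem comb}
If $\QQ$ is independent, then $|G(\QQ)|\geq3n-6$. In the case of equality,
$G(\QQ)$ is a $3$-tree.
\end{lem}

\begin{proof}
Put $G=G(\QQ)$. Every vertex $v$ lies in $q_v\geq1$ quadruples. They cover at
least $q_v+3$ points, so $\deg v\geq q_v+2$. Since $\sum_vq_v=4(n-3)$, we get
$2|G|\geq6n-12$.

Assume that $|G|=3n-6$. Then $\deg v=q_v+2$ for all $v$. We use induction on $n$,
the case $n=4$ being clear. Let $n\geq5$. Choose a vertex $v$ with $q=q_v\leq3$.
Let $W$ be the set of its $q+2$ neighbors.

If $q=1$, remove the quadruple containing $v$. The remaining family is
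independent, and its graph lies in the graph $G-v$, which has $3(n-1)-6$ edges.
So the two graphs coincide and $G-v$ is a $3$-tree. Since $W$ is a triangle, $G$
is a $3$-tree.

Let $q=2$ or $3$. Let $L$ be the graph on $W$ formed by the $q$ triangles $Q-v$,
where $v\in Q\in\QQ$. Two of the triangles share an edge, since otherwise they
would cover more than $q+2$ points. If $q=2$, then $L$ is a $2$-tree with $5$
edges. If $q=3$, then $L$ is a $2$-tree with $7$ edges or has $8$ edges. In all
cases $L$ lies in a $3$-tree $D$ with vertex set $W$, which is $K_4$ or $K_5$
without an edge. The graph $D$ has $3q$ edges and $q-1$ four-element cliques.

Let $\QQ'$ consist of these $q-1$ cliques, called {\it new}, and of the members of
$\QQ$ not containing $v$, called {\it old}. The family $\QQ'$ is independent.
Indeed, let $j$ old quadruples cover a set $R$, and let $i\geq1$ new quadruples
cover a set $W'\subset W$. Then $|W'|=i+3$. By the independence of $\QQ$, we have
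$|R\cup W|\geq j+q+2$. Hence
\[
|R\cup W'|\geq|R\cup W|-|W-W'|\geq j+i+3 .
\]
The graph $G'=G(\QQ')$ is the union of $G-v$ and $D$. Therefore
\[
3n-9\leq|G'|\leq(3n-6)-(q+2)+(3q-|L|)\leq3n-9 .
\]
It follows that $|L|=2q+1$, so that $L$ is a $2$-tree, and that the common edges
of $D$ and $G$ are exactly the edges of $L$. By induction, $G'$ is a $3$-tree. Its
$n-4$ four-element cliques are the members of $\QQ'$.

Order $\QQ'$ so that the new quadruples come first and every quadruple after the
first shares a triangle with an earlier one. Since $n-4$ quadruples cover $n-1$
points, each of them after the first adds exactly one point. Now start with the
cone over $L$ with apex $v$, which is a $3$-tree, and add the old quadruples in
this order. The triangle along which an old quadruple is attached consists of
edges of $G$. So it lies either in an earlier old quadruple or in $L$. Thus $G$
is a $3$-tree.
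\end{proof}

\subsection{Proof of Theorem \ref{thm trees}}
\label{sec proof trees}

The inequality follows from Theorem \ref{thm bound} with $k=n-3$ and
$N\geq|G|-n$.

Let $G$ be a $3$-tree with cliques $Q_1,\dots,Q_{n-3}$. A point of $\PP^1$ is
determined by its cross-ratio with three distinct points. Hence the functions
$t_{Q_i}$ embed $\M_{0,n}$ as an open subset of $(\C-\{0,1\})^{n-3}$. Comparing
dimensions, we get
\begin{equation}
\label{tree sum}
\K_G=\K_{Q_1}\oplus\dots\oplus\K_{Q_{n-3}} .
\end{equation}
So $\mu(G)=1$. Moreover, if all components of $s$ in \eqref{tree sum} are nonzero,
then $\om_s$ has at most one zero on $\M_{0,n}$, and this zero is nondegenerate.

Conversely, let $\mu(G)=1$ and $|G|=3n-6$. Then $\dim\K_G\geq2n-6$. By Theorem
\ref{thm cross}, we have $\K_G=\oplus_{Q\in\QQ}\K_Q$, where the $n-3$ functions
$t_Q$ are algebraically independent. The cross-ratios of $m$ points are functions
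on a variety of dimension $m-3$, so the family $\QQ$ is independent. We have
$G(\QQ)\subset G$. By Lemma \ref{lem comb}, the two graphs coincide and $G$ is a
$3$-tree.
\qed

\section{Minimal kinematics with fewer edges}
\label{sec min}

\subsection{Reduction along three vertices}

Let the vertices of $G$ be partitioned as $A\sqcup\Delta\sqcup B$, where
$|\Delta|=3$, the set $A$ is nonempty, and there are no edges between $A$ and $B$.
The vertices of $\Delta$ need not be adjacent. Every $s\in\K_G$ has a unique
decomposition
\begin{equation}
\label{decomp}
s=s'+s'',\qquad s'\in\K_{A\cup\Delta},\quad s''\in\K_{B\cup\Delta}.
\end{equation}
Indeed, $s'$ must agree with $s$ on the pairs meeting $A$, and its three weights
inside $\Delta$ are determined by the conservation law at the points of $\Delta$.
Let $\La'$ be the image of the map $s\mapsto s'$. It is a rational subspace of the
kinematic space of $n'=|A|+3$ points. We call $\La'$ the {\it reduction} of $G$
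obtained by removing $B$, and write $\mu(\La')=\mu(\M_{0,n'},\La')$.

\begin{lem}
\label{lem reduce}
If $G$ is copious, then $0<\mu(\La')\leq\mu(G)$.
\end{lem}

\begin{proof}
Fix the positions of the three points of $\Delta$. Then $\om_{s'}$ depends only on
the coordinates $x'=(x_i)_{i\in A}$, and $\om_{s''}$ depends only on the
coordinates $x''=(x_i)_{i\in B}$. If $(x',x'')$ is a regular critical point for
$s$, then $x'$ is a regular critical point for $s'$. So $\mu(\La')>0$.

Let $C$ and $C'$ be the critical sets of $\K_G$ and $\La'$. The variety
$Z=\{(x',s)\ |\ s\in\K_G,\ (x',s')\in C'\}$ is irreducible, has the same dimension
as $\K_G$, and has degree $\mu(\La')$ over $\K_G$. The dominant map $C\to\K_G$
factors through $Z$. Hence $\mu(\La')$ divides $\mu(G)$.
\end{proof}

\subsection{Graph with eight vertices}

Let $\Gamma$ be the graph with vertices $1,\dots,8$ and the $15$ edges
\[
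12,\ 13,\ 23,\qquad 24,\ 34,\ 15,\ 35,\ 16,\ 26,\qquad
47,\ 57,\ 67,\qquad 48,\ 58,\ 68 .
\]
Let $O$ be the octahedron with vertices $1,\dots,6$ and non-edges $14,25,36$. The
graph $\Gamma$ is obtained from $O$ by erasing the sides of the face $456$ and
joining two new vertices to $4,5,6$. It was observed in \cite{EPS} that the
maximum likelihood degree of the octahedron drops to one if the weights of a face
sum to zero. The two new vertices impose this condition by means of a graph.

\begin{lem}
\label{lem Gamma one}
For generic $s\in\K_\Gamma$, the form $\om_s$ has exactly one zero on $\M_{0,8}$,
and this zero is a regular critical point. In particular, $\mu(\Gamma)=1$.
\end{lem}

\begin{proof}
First consider the graph $\Gamma_7$ obtained by removing the vertex $8$. We have
$\dim\K_{\Gamma_7}=5$. Adding the edges $17,27,37$, we get the $3$-tree with
cliques $1237$, $2347$, $1357$, $1267$.

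Fix $x\in\M_{0,7}$ with $x_7=\infty$. The elements of $\K_{\{i,j,l,7\}}$ vanishing
at $x$ are the multiples of the element $w_{ijl}$ with weights
\[
s_{ij}=s_{l7}=x_i-x_j,\qquad s_{jl}=s_{i7}=x_j-x_l,\qquad s_{li}=s_{j7}=x_l-x_i .
\]
By \eqref{tree sum}, the elements of $\K_{\Gamma_7}$ vanishing at $x$ are the
linear combinations of $w_{123}$, $w_{234}$, $w_{315}$, $w_{126}$ with
$s_{17}=s_{27}=s_{37}=0$. Their coefficients form the kernel of the matrix
\[
\begin{pmatrix}
x_2-x_3 & 0 & x_5-x_3 & x_2-x_6\\
x_3-x_1 & x_3-x_4 & 0 & x_6-x_1\\
x_1-x_2 & x_4-x_2 & x_1-x_5 & 0
\end{pmatrix}.
\]
The substitution $x_4=x_2$, $x_5=x_3$, $x_6=x_1$ shows that all four maximal
minors are nonzero polynomials. So for generic $x$ the kernel is spanned by one
vector, all of whose coordinates are nonzero. Hence
$\K_{\Gamma_7}\to T^*_x\M_{0,7}$ has rank four and $x$ is a regular critical
point. Thus $\Gamma_7$ is copious. We also see that a generic element of
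$\K_{\Gamma_7}$ has four nonzero components in \eqref{tree sum} and has nonzero
weights on all nine edges at the vertices $4,5,6$.

On a fiber of $\M_{0,8}\to\M_{0,7}$, the space $\K_\Gamma$ induces all forms
$\sum_{i=4}^6s_{i8}\,d\log(x_8-x_i)$ with $s_{48}+s_{58}+s_{68}=0$. A generic such
form has a regular critical point. By Lemma \ref{lem fibr}, the graph $\Gamma$ is
copious.

It remains to prove uniqueness. Let $s\in\K_\Gamma$ be generic. Merging the
vertices $7$ and $8$, we get a generic element $\bar s\in\K_{\Gamma_7}$, where
$\bar s_{i7}=s_{i7}+s_{i8}$. Take the decompositions \eqref{decomp} with
$A=\{1,2,3\}$ and $\Delta=\{4,5,6\}$. They have the form $s=s'+s''$ and
$\bar s=s'+\bar s''$ with the same $s'$.

Let $x\in\M_{0,8}$ be a zero of $\om_s$. Then $(x_1,\dots,x_6)$ is a zero of
$\om_{s'}$, and $x_7,x_8$ are determined by $x_4,x_5,x_6$. The weights of
$\bar s''\in\K_{\{4,5,6,7\}}$ are nonzero, so $\om_{\bar s''}$ vanishes at
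$(x_4,x_5,x_6,y)$ for some $y\notin\{x_4,x_5,x_6\}$. We may assume that all points
are finite. Then $(x_1,\dots,x_6,y)$ solves equations \eqref{scat} for $\bar s$,
the sums being taken over the edges of $\Gamma_7$. If $y=x_2$, then the equation
at the vertex $4$ reads
\[
s_{34}\Big(\frac1{x_4-x_3}-\frac1{x_4-x_2}\Big)=0,
\]
which is impossible. In the same way $y\neq x_1,x_3$. Hence $(x_1,\dots,x_6,y)$ is
a zero of $\om_{\bar s}$ on $\M_{0,7}$. By Section \ref{sec proof trees}, there is
at most one such zero. It determines $x$.
\end{proof}

\begin{lem}
\label{lem Gamma max}
We have $\mu(\Gamma+e)\geq2$ for every non-edge $e$ of $\Gamma$.
\end{lem}

\begin{proof}
The graph $\Gamma$ is preserved by the simultaneous permutations of $1,2,3$ and
$4,5,6$, and by the transposition of $7,8$. So it is enough to consider
$e=45,78,14,17$. The graph $\Gamma+e$ is copious by \eqref{monot}, and
$\dim\K_{\Gamma+e}=8$.

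In each case we take a reduction $\La'$ with $\Delta=\{4,5,6\}$. We check that
$\dim\La'=2n'-6$ and that $\La'$ contains fewer than $n'-3$ of the spaces $\K_Q$.
Then $\mu(\La')\neq1$ by Theorem \ref{thm cross}, and the statement follows from
Lemma \ref{lem reduce}.

Let $e=45$, $78$ or $14$. Remove $B=\{7,8\}$, so that $n'=6$. If $s'=0$, then $s$
is supported on $\{4,\dots,8\}$. Compare the sums of the conservation laws over
$\Delta$ and over $B$. This gives $s_e=0$ for $e=45,78$. Hence in all three cases
the kernel of $s\mapsto s'$ consists of the weights on the six edges between
$\Delta$ and $B$ with $s_{i7}=-s_{i8}$ and $s_{47}+s_{57}+s_{67}=0$. The kernel is
two-dimensional, and $\dim\La'=6$.

For $e=45$ or $78$, the space $\La'$ is supported on $O$, which has no
four-element cliques. So $\La'$ contains no space $\K_Q$.

For $e=14$, the space $\La'$ is supported on $O+14$. This graph has the four
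cliques $1234$, $1456$, $1345$, $1246$. We have
$s''\in\K_{\{4,5,6,7\}}+\K_{\{4,5,6,8\}}$, and therefore
$s'_{45}+s'_{46}+s'_{56}=0$ on $\La'$. This excludes $1345$ and $1246$. So $\La'$
contains at most two spaces $\K_Q$.

Finally, let $e=17$. Remove $B=\{8\}$, so that $n'=7$. If $s'=0$, then $s$ is
supported on $48,58,68$ and hence is zero. Thus $\dim\La'=8$. The space $\La'$ is
supported on the union of $O$ and the edges $17,47,57,67$. The only four-element
cliques of this graph are $4567$ and $1567$.
\end{proof}

Thus $\Gamma$ is a minimal kinematics graph with $8$ vertices and $15$ edges,
while $3\cdot8-6=18$.

\subsection{Any number of vertices}

\begin{thm}
\label{thm counter}
For all integers $n,r$ with $1\leq r\leq(n-3)/5$, there exists a minimal
kinematics graph with $n$ vertices and $3n-6-3r$ edges.
\end{thm}

\begin{proof}
Glue $r$ copies of $\Gamma$ and $n-3-5r$ copies of $K_4$ along one triangle $123$.
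The resulting graph $G$ has $n$ vertices and
\[
3+12r+3(n-3-5r)=3n-6-3r
\]
edges. The space $\K_G$ is the direct sum of the kinematic spaces of the pieces.
Fix finite values of $x_1,x_2,x_3$. Then $\M_{0,n}$ is a dense open subset of the
product of the moduli spaces of the pieces. By Lemmas \ref{lem degree} and
\ref{lem Gamma one}, we have $\mu(G)=1$, and a generic form of $\K_G$ has exactly
one zero.

Let $e$ be a non-edge of $G$. Then $G+e$ is copious. If $e$ lies in a copy of
$\Gamma$, remove all vertices outside this copy, with $\Delta=\{1,2,3\}$. The
reduction is $\K_{\Gamma+e}$, and $\mu(G+e)\geq2$ by Lemmas \ref{lem reduce} and
\ref{lem Gamma max}. If $e$ joins two copies of $K_4$, remove all vertices outside
these copies. The reduction is the full kinematic space of five points, which has
dimension five. So $\mu(G+e)\geq2$ by Lemma \ref{lem reduce} and Theorem
\ref{thm cross}.

In the remaining case $e=vw$, where $w$ is one of the vertices $4,\dots,8$ of a
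copy of $\Gamma$ and $v$ is outside this copy. By symmetry we may assume that
$w=4$ or $7$, so that $1w$ is not an edge. Let $G'$ be obtained from $G$ by
deleting these five vertices, and let $\rho:\M_{0,n}\to\M_{0,n-5}$ be the
forgetful map. The graph $G'$ is glued from the other pieces, so $\mu(G')=1$.

Since $G'$ is connected and contains a triangle, the space $\K_{G+e}$ induces on a
fiber of $\rho$ all forms $\sum s_{ij}\,d\log(x_i-x_j)$, where the sum is over the
edges meeting $\{4,\dots,8\}$ and the conservation law is imposed at these five
vertices only. These forms depend on the point of the base only through $x_v$. For
$x_v=x_1$ they become the forms of $\K_{\Gamma+1w}$ on $\M_{0,8}$. By Lemma
\ref{lem Gamma max}, one of the latter forms has at least two regular critical
points. These points survive when $x_v$ is moved slightly away from $x_1$. Choose
the remaining coordinates on the base generically, so that the two points lie in
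$\M_{0,n}$. Now Lemma \ref{lem fibr} gives $\mu(G+e)\geq2$.
\end{proof}

\begin{cor}
Conjecture 8.3 of \cite{BBFSZ} is false for every $n\geq8$. A minimal kinematics
graph has $3n-6$ edges if it is a $3$-tree, and has fewer edges otherwise.
\qed
\end{cor}

\end{document}
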